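\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem \ref{counter}}
\newtheorem*{thmB}{Theorem \ref{finiterank}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generic equations in $\omega$-stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An equation which holds on a dense subset of a connected algebraic group
holds on the whole group, because its solutions form a closed set.
A stable group has generic subsets, but no Zariski topology. The
{\em generic equation problem}, which goes back to Poizat \cite{Po87}, asks
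whether an equation that holds generically in a connected stable group must
nevertheless hold identically. Here an {\em equation over $G$} has the form
$w(x_1,\dots,x_n)=1$, where $w$ is a group word with coefficients in $G$.

The known results are positive. Jaber \cite{Ja99} settled the problem for
nilpotent-by-finite stable groups, and Jaber and Wagner \cite{JW00,JW19}
gave combinatorial versions for nilpotent groups. More is known for the
particular equation $x^n=1$. The answer is positive in solvable-by-finite
stable groups \cite{Wa92,Ja99}, and also in connected groups of finite Morley
rank when $n$ is a power of $2$ \cite{BBC}.

We show that the general problem has a negative answer, already for solvable
$\omega$-stable groups. Section \ref{sec:support} contains the necessary
combinatorics, and \S\ref{sec:counter} constructs the group.

\begin{thmA}
There are a connected $\omega$-stable group $G$, solvable of derived length
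three, and elements $a_1,b_1,a_2,b_2\in G$, such that $G'$ is a definable
subgroup of infinite index and the solution set of
$$[a_1,b_1^x]=[a_2,b_2^x]^{x^2}$$
is exactly $G\setminus G'$. This equation therefore holds generically, but
not identically.
\end{thmA}

It follows that an $\omega$-stable group need not be equationally noetherian
(Corollary \ref{noeth}).

The remaining sections show that finite Morley rank behaves differently.
We write $\sigma(G)$ for the solvable radical of $G$.

\begin{thmB}
Let $G$ be a connected group of finite Morley rank such that $G/\sigma(G)$ is
a direct product, possibly empty, of simple algebraic groups over
algebraically closed fields. Then every equation over $G$ which holds
generically holds identically.
\end{thmB}

This covers all connected solvable groups of finite Morley rank, algebraic or
not. It also shows that the Cherlin-Zilber conjecture, according to which
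infinite simple groups of finite Morley rank are algebraic, implies a positive
answer for every connected group of finite Morley rank.

The proof treats one generating subgroup at a time.
Section \ref{sec:poly} makes this reduction and handles the Fitting subgroup.
Section \ref{sec:vanish} handles divisible abelian subgroups of the radical,
with one argument for characteristic zero and another for each prime.
Section \ref{sec:root} handles the simple factors.

Throughout, $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Groups may carry additional
structure, ``definable'' includes ``interpretable'', and $d(X)$ is the
smallest definable subgroup containing $X$. For an abelian group $X$, the
$n$-torsion subgroup is $X[n]$. The letter $p$ denotes a prime, and $k=\F_p$.

\section{Bounded supports}\label{sec:support}

Let $T$ be a nontrivial torsion-free divisible abelian group, written
multiplicatively. For $0\le j\le3$, define $\ell_j:T^2\to T$ by
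$\ell_j(s,t)=st^j$, and call the fibers of $\ell_j$ the {\em $j$-lines}.
For $i\ne j$, the map $(\ell_i,\ell_j)$ is an automorphism of $T^2$.
An {\em $(i,j)$-rectangle} is a set of the form
$\ell_i^{-1}(A)\cap\ell_j^{-1}(B)$.

A finitely supported function $f:T^2\to k$ may be read as a matrix in two
ways. We may index its rows by $\ell_0$ and its columns by $\ell_1$, or its
rows by $\ell_2$ and its columns by $\ell_3$.

\begin{lemma}\label{support}
For each $n$ there is an integer $m(n)$, independent of $T$, with the
following property. If both matrices of $f$ have rank at most $n$, then the
support of $f$ has at most $m(n)$ elements.
\end{lemma}

\begin{proof}
Let $E$ be the support, and let $r=p^n$. A matrix of rank at most $n$ over
$k$ has at most $r$ distinct rows and at most $r$ distinct columns.
Grouping equal rows, we write $E$ as a union of at most $r$
$(0,1)$-rectangles, and also as a union of at most $r$ $(2,3)$-rectangles.
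Fix an order making $T$ an ordered group. We claim the following for $M\ge1$.
\begin{quote}
If the line $\ell_0=h$ contains at least $3r^2M$ points of $E$, then some line
$\ell_0=h'$ with $h'>h$ contains at least $M$ points of $E$.
\end{quote}

Put $u=2rM+1$. One of our $(2,3)$-rectangles contains $u$ distinct points
$x_1,\dots,x_u$ of the given line. Define $x_{ij}$ by
$\ell_2(x_{ij})=\ell_2(x_i)$ and $\ell_3(x_{ij})=\ell_3(x_j)$.
These are $u^2$ distinct points of $E$. For $i\neq j$, the point $x_{ij}$ is
not on the given line, and $x_{ij}x_{ji}=x_ix_j$. So exactly one of $x_{ij}$
and $x_{ji}$ satisfies $\ell_0>h$. This gives $u(u-1)/2=urM$ points with
$\ell_0>h$, and at least $uM$ of them lie in one of our $(0,1)$-rectangles.
A $1$-line contains at most one point $x_{ij}$ for each $i$, so these points
take at least $M$ values under $\ell_1$. The $0$-line through any one of them
therefore meets the rectangle in at least $M$ points, proving the claim.

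Let $M_i=(3r^2)^i$, and suppose that some $0$-line contains $M_r$ points of
$E$. For $0\le i\le r$, let $h_i$ be maximal such that the line $\ell_0=h_i$
contains at least $M_i$ points of $E$. For $i<r$ the claim gives
$h_i>h_{i+1}$, so that line contains fewer than $M_{i+1}$ points.
We obtain $r+1$ distinct rows, a contradiction.

So every $0$-line contains fewer than $M_r$ points of $E$. The same argument,
with $\ell_0$ and $\ell_1$ interchanged, applies to the $1$-lines.
Hence $|E|\le rM_r^2$.
\end{proof}

\section{An $\omega$-stable counterexample}\label{sec:counter}

The construction draws on three earlier ideas. P.~Hall \cite{Ha54} built
solvable groups by prescribing the commutators $[a,b^t]$ separately for
different shifts $t$. Vector spaces over fraction fields of group rings
underlie the $\omega$-stable solvable groups of Chapuis \cite{Ch96} and of
Myasnikov and Romanovskii \cite{MR18}. Baudisch \cite{Ba82} showed that free
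commutator maps over $\F_p$ are compatible with stability.

Relations of Hall's type cannot be used directly. By the chain condition on
centralizers, an equation $[a,b^x]=1$ which holds generically in a connected
stable group holds identically. We use instead a relation in which all four
directions of \S\ref{sec:support} occur.

Let $T$ be as above, and let $k(T)$ be the fraction field of the group ring
$k[T]$. Let $V$ be a $k(T)$-vector space with two distinguished independent
vectors $e_1,e_2$. Unadorned tensor products are over $k$, and $T$ acts
diagonally on $V\otimes V$. Set
$$\rho(s,t)=se_1\otimes ste_1-st^2e_2\otimes st^3e_2 \qquad (s,t\in T),$$
and let $L$ be the $k$-span of the $\rho(s,t)$ with $t\ne1$.
Then $L$ is a $k[T]$-submodule. The elements $\rho(s,t)$ are linearly
independent over $k$, so
\begin{equation}\label{key}
\rho(1,t)\in L \iff t\ne1 .
\end{equation}

\begin{lemma}\label{tensors}
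The following hold.
\begin{enumerate}
\item An element of $L$ which is a sum of $n$ pure tensors is a $k$-linear
combination of at most $m(n)$ elements $\rho(s,t)$ with $t\neq1$.
\item The $k[T]$-module $(V\otimes V)/L$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, write the element as $\sum f(s,t)\rho(s,t)$, and extend
$Te_1\cup Te_2$ to a $k$-basis of $V$. The matrix of the tensor in this basis
has rank at most $n$. Its submatrices on $Te_1\times Te_1$ and
$Te_2\times Te_2$ are, up to sign, the two matrices of $f$.
So Lemma \ref{support} applies.

For the second part, extend $e_1,e_2$ to a $k(T)$-basis $\mathcal E$ of $V$,
and let $V_0$ be its $k[T]$-span. The module $V_0\otimes V_0$ is free on the
elements $e\otimes te'$ with $e,e'\in\mathcal E$ and $t\in T$. In this basis
we may replace each $e_1\otimes te_1$ by
$\rho(1,t)=e_1\otimes te_1-t^2(e_2\otimes te_2)$.
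So $(V_0\otimes V_0)/L$ is free.

It remains to consider $(V\otimes V)/(V_0\otimes V_0)$. This is a direct sum
of copies of $(k(T)\otimes k(T))/R$, where $R=k[T^2]$. Each copy is a union of
modules $(fg)^{-1}R/R\cong R/fgR$, with nonzero $f\in k[T\times1]$ and
$g\in k[1\times T]$. The diagonal $\Delta$ is a complement to $T\times1$ in
$T^2$, so $R/fR\cong (k[T\times1]/(f))\otimes k[\Delta]$ is free over
$k[\Delta]$. The same holds for $R/gR$. As $R/fgR$ is an extension of one by
the other, it is torsion-free over $k[\Delta]$.
\end{proof}

Set $W(V)=k(T)\otimes_{k[T]}\bigl((V\otimes V)/L\bigr)$.

\begin{definition}
Let $\mathcal C$ be the class of three-sorted structures
$(T,V,W,\beta,e_1,e_2)$ such that $T,V,e_1,e_2$ are as above, $W$ is a
$k(T)$-vector space, and $\beta:V\times V\to W$ is a biadditive map satisfying
the following conditions.
\begin{enumerate}
\item $\beta(tx,ty)=t\beta(x,y)$ for all $t\in T$ and $x,y\in V$.
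\item The kernel of the induced map $V\otimes V\to W$ is $L$.
\end{enumerate}
The language consists of the three group structures, the actions of $T$ on $V$
and $W$, the map $\beta$, and the two constants.
\end{definition}

By Lemma \ref{tensors}, the module $(V\otimes V)/L$ embeds in $W(V)$.
So $\mathcal C$ is nonempty. In any member of $\mathcal C$, localization
identifies the $k(T)$-span of $\beta(V,V)$ with $W(V)$.

\begin{lemma}\label{elementary}
The class $\mathcal C$ is elementary.
\end{lemma}

\begin{proof}
A $k[T]$-module is a $k(T)$-vector space exactly when every nonempty sum
$\sum\alpha_it_i$, with $\alpha_i\in k^\times$ and the $t_i$ distinct, acts
bijectively. This is an axiom scheme, as are the conditions on $T$ and the
independence of $e_1,e_2$. Biadditivity, the first condition on $\beta$, and
the inclusion of $L$ in the kernel are single sentences.

By Lemma \ref{tensors}, the reverse inclusion says the following for each $n$.
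Whenever $\sum_{i\le n}\beta(x_i,y_i)=0$, the tensor
$\sum_{i\le n}x_i\otimes y_i$ equals a $k$-linear combination of at most
$m(n)$ elements $\rho(s,t)$ with $t\ne1$. The vanishing of a sum of a given
number of pure tensors depends only on the $k$-linear relations among the
vectors involved. Since $k$ is finite, it is a quantifier-free condition.
So each of these statements is first order.
\end{proof}

\begin{proposition}\label{stable}
Every member of $\mathcal C$ is $\omega$-stable.
\end{proposition}

\begin{proof}
By Lemma \ref{elementary}, it suffices to count types over a countable member
$\mathcal M=(T,V,W,\dots)$ of $\mathcal C$. Each type is realized in a
countable elementary extension $\mathcal M_1=(T_1,V_1,W_1,\dots)$, which again
lies in $\mathcal C$. We show that there are only countably many such
extensions, up to isomorphism over $\mathcal M$.

Fix a $k(T)$-basis $\mathcal E$ of $V$, and a $k(T)$-basis $\mathcal F$ of $W$
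modulo $W(V)$. Suppose that $\mathcal F$ were dependent over $k(T_1)$ modulo
$W(V_1)$. After clearing denominators and using the equivariance of $\beta$,
we would have a relation
$$\sum_i\lambda_iw_i=\sum_j\beta(x_j,y_j)$$
with distinct $w_i\in\mathcal F$ and nonzero $\lambda_i\in k[T_1]$.
The existence of a relation of a given shape is an existential statement about
the $w_i$. It would therefore hold in $\mathcal M$, which is impossible.
For the same reason, $\mathcal E$ remains independent over $k(T_1)$.

Extend $\mathcal E$ by a set $\mathcal E_1$ to a basis of $V_1$, and extend
$\mathcal F$ by a set $\mathcal F_1$ to a basis of $W_1$ modulo $W(V_1)$.
There are countably many possibilities for the triple
$$\bigl(\dim_{\mathbb Q}(T_1/T),\ |\mathcal E_1|,\ |\mathcal F_1|\bigr).$$

Suppose that $\mathcal M_2$ has the same triple. Choose an isomorphism
$T_1\to T_2$ over $T$. Choose a semilinear isomorphism $V_1\to V_2$ which
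fixes $\mathcal E$ and sends $\mathcal E_1$ to $\mathcal E_2$. It fixes $V$,
and in particular $e_1$ and $e_2$. So it induces a semilinear isomorphism
$W(V_1)\to W(V_2)$ which commutes with $\beta$ and fixes $W(V)$.
Extend this to $W_1$ by fixing $\mathcal F$ and sending $\mathcal F_1$ to
$\mathcal F_2$. The result is an isomorphism
$\mathcal M_1\to\mathcal M_2$ over $\mathcal M$.
\end{proof}

\begin{theorem}\label{counter}
There are a connected $\omega$-stable group $G$, solvable of derived length
three, and elements $a_1,b_1,a_2,b_2\in G$, such that $G'$ is a definable
subgroup of infinite index and the solution set of
$$[a_1,b_1^x]=[a_2,b_2^x]^{x^2}$$
is exactly $G\setminus G'$. This equation therefore holds generically, but
not identically.
\end{theorem}

\begin{proof}
Take any member of $\mathcal C$. Make $N=V\times V\times W$ a group by
$$(u,v,z)(u',v',z')=(u+u',\,v+v',\,z+z'+\beta(u,v')).$$
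The subgroup $W$ is central, and the commutator of these two elements is
$\beta(u,v')-\beta(u',v)\in W$. As $\beta\neq0$, the group $N$ has class two.
Let $T$ act by $(u,v,z)^t=(tu,tv,tz)$, and set $G=N\rtimes T$.
This group is $\omega$-stable by Proposition \ref{stable}.

For $t\ne1$, the operator $t-1$ is surjective on each of the three coordinate
subgroups of $N$. So $G'=[N,T]=N$, and $G$ has derived length three.
A normal subgroup of finite index contains the divisible group $T$, and hence
contains $[N,T]$. So $G$ is connected.

Let $a_i=(e_i,0,0)$ and $b_i=(0,e_i,0)$. For $x\in Nt$ with $t\in T$, we have
$$[a_1,b_1^x]=\beta(e_1,te_1),\qquad
  [a_2,b_2^x]^{x^2}=t^2\beta(e_2,te_2)=\beta(t^2e_2,t^3e_2).$$
These agree exactly when $\rho(1,t)\in L$. By \eqref{key}, this means that
$t\ne1$. So the solution set is $G\setminus N$. In particular $N$ is definable
in the pure group $G$. It has infinite index, so it is not generic, and its
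complement is generic.
\end{proof}

Recall that a group is {\em equationally noetherian} if every system of
equations over it, in finitely many variables, is equivalent to a finite
subsystem.

\begin{corollary}\label{noeth}
There is a connected solvable $\omega$-stable group which is not equationally
noetherian, even in one variable.
\end{corollary}

\begin{proof}
Write the equation above as $w(x)=1$. The system $\{w(xt)=1 : t\in T\}$ has no
solution, while each of its finite subsystems has one.
\end{proof}

\section{Polynomial maps}\label{sec:poly}

From now on, we work in a sufficiently saturated connected group $G$ of finite
Morley rank. Generic elements are generic over a small model containing the
parameters in use. We use Zilber's indecomposability theorem
\cite[\S5.4]{BN} freely, together with the fact that a definable subset of a
group is a finite union of indecomposable sets.

Any word in one variable over $G$ can be written as
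\begin{equation}\label{normalform}
w(x)=(x^{g_1})^{\eps_1}\cdots(x^{g_m})^{\eps_m}\,g,
\qquad \eps_i=\pm1,\quad g=w(1).
\end{equation}

\begin{definition}
A connected definable subgroup $X\le G$ is {\em admissible} if $w(1)=1$ for
every word $w(x)$ over $G$ which vanishes generically on $X$.
\end{definition}

The coefficients of $w$ need not lie in $X$. Conjugates of admissible
subgroups are clearly admissible.

\begin{lemma}\label{generation}
Suppose that $G$ is generated by admissible subgroups. Then every equation
over $G$ which holds generically holds identically.
\end{lemma}

\begin{proof}
Finitely many admissible subgroups suffice to generate $G$. Let
$Y\subseteq G^n$ be the set where the equation fails, and suppose that
$Y\neq\emptyset$. Take a small model $G_0$ over which everything is defined,
and $y\in Y$ of maximal rank over $G_0$. Let $\mathbf q$ be the global
nonforking extension of its type.

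Let $X$ be one of our subgroups, placed in one coordinate of $G^n$, and let
$x\in X$ be generic over $G_0,y$. Admissibility gives $yx\in Y$. Since
$$\rk(yx/G_0)\ge\rk(yx/G_0,x)=\rk(y/G_0),$$
equality holds. So $\mathbf qx$ is the nonforking extension of
$\mathrm{tp}(yx/G_0)$, and is the same for all generic $x\in X$. Every element
of $X$ is a quotient of two generic elements, so $X$ stabilizes $\mathbf q$.
Hence $G^n$ stabilizes $\mathbf q$, and $Y$ is generic, a contradiction.
\end{proof}

For a map $f:\Gamma\to M$ between groups, let
$D_hf(\gamma)=f(\gamma)^{-1}f(\gamma h)$. The map $f$ is {\em polynomial} of
degree at most $e$ if $D_{h_0}\cdots D_{h_e}f=1$ for all $h_i\in\Gamma$.
Constants and homomorphisms have degree at most one.

\begin{fact}[{\cite[\S3]{Le02}}]\label{leibman}
Let $M$ be nilpotent of class at most $c$. Under pointwise multiplication, the
polynomial maps $\Gamma\to M$ of degree at most $e$ generate a group of
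polynomial maps of degree at most $ce$.
\end{fact}

Let $F$ be the free group on $y_1,y_2,\dots$. For a connected definable group
$X$, call a homomorphism $\mathbf x:F\to X$ {\em generic} if it sends the
$y_i$ to independent generic elements. The next lemma and its corollary are a
form of the linearization used for nilpotent groups in \cite{Ja99,JW00}.

\begin{lemma}\label{cube}
Suppose that $w$ vanishes generically on $X$, and that $w\circ\mathbf x$ is
polynomial for some generic homomorphism $\mathbf x:F\to X$. Then $w(1)=1$.
\end{lemma}

\begin{proof}
Let $f=w\circ\mathbf x$. The element $D_{y_1}\cdots D_{y_n}f(1)$ is a product
of factors $f(\gamma)^{\pm1}$, one for each subset of $\{y_1,\dots,y_n\}$,
where $\gamma$ is the product of that subset in order. For a nonempty subset,
$\mathbf x(\gamma)$ is generic and $f(\gamma)=1$. So the product equals
$f(1)^{\pm1}$. It is trivial for large $n$.
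\end{proof}

\begin{corollary}\label{fitting}
A connected definable subgroup of a normal nilpotent subgroup $N$ of $G$ is
admissible.
\end{corollary}

\begin{proof}
Evaluating \eqref{normalform} at a generic element shows that $g\in N$.
So $w\circ\mathbf x$ is polynomial by Fact \ref{leibman}, and
Lemma \ref{cube} applies.
\end{proof}

\section{A vanishing criterion}\label{sec:vanish}

A definable right action of a group $A$ on a group $U$ is {\em affine} if it
has the form $u\cdot s=u^s\,(1\cdot s)$, where $u\mapsto u^s$ is an action by
automorphisms. We call the latter its {\em linear part}.

\begin{proposition}\label{orbit}
Let $M$ be a connected nilpotent definable group, and let $A$ be a divisible
abelian definable group acting affinely on $U=M^r$. Define $P:U\to M$ by
$$P(u_1,\dots,u_r)=u_1^{\eps_1}\cdots u_r^{\eps_r}\,g,$$
where $\eps_i=\pm1$ and $g\in M$. If $P(1\cdot t)=1$ for generic $t\in A$,
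then $g=1$.
\end{proposition}

We separate the characteristics by means of Nesin's decomposition.
A connected definable nilpotent $p$-group of bounded exponent is called
{\em $p$-unipotent}.

\begin{fact}[{\cite[Theorem 6.8]{BN}; \cite[\S3]{Bu06}}]\label{nesin}
A connected nilpotent group of finite Morley rank is a central product $D*B$
of connected definable characteristic subgroups with finite intersection,
where $D$ is divisible and $B$ is a direct product of $p$-unipotent groups for
finitely many primes $p$.
\end{fact}

In characteristic zero, differences of generic translates of $P$ lie in a
definable group of functions, and we can apply a chain condition.

\begin{lemma}\label{charzero}
Proposition \ref{orbit} holds when $M$ is divisible.
\end{lemma}

\begin{proof}
Choose a finite set $\Sigma\subseteq U$ with $H=d(\Sigma)^\circ$ of maximal
rank. For any $u\in U$ we have $d(\Sigma,u)^\circ=H$, so $u$ normalizes $H$
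and has finite order modulo $H$. By saturation $U/H$ has bounded exponent.
As it is divisible, $U=d(\Sigma)$.

Let $E_e$ be the finite set of products of at most $e$ elements of $\Sigma$.
We claim that a definable polynomial map $f:U\to M$ of degree at most $e$
which vanishes on $E_e$ is trivial. This is clear for $e=0$. In general,
induction gives $D_hf=1$ for $h\in\Sigma$. The elements $h$ with $D_hf=1$ form
a definable subgroup, which must be $U$. So $f$ is constant, proving the
claim.

For $s\in A$, let $P_s(u)=P(u\cdot s)$. Let $\mathcal P$ be the group of maps
generated by the $P_s$, let $c$ be the class of $M$, and let $E=E_c$.
By Fact \ref{leibman}, all members of $\mathcal P$ have degree at most $c$.
So restriction embeds $\mathcal P$ in the definable group $M^E$.

The image of $\{P_s : s\in A\}$ is definable. Write it as a finite union of
indecomposable sets. As $A$ is connected, one of them, say $Z$, contains $P_s$
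for all generic $s$. Fix $z\in Z$. By Zilber's theorem, $z^{-1}Z$ generates a
definable group $\mathcal P_0\le\mathcal P$ in boundedly many steps.
Because the number of steps is bounded, the evaluation map
$\mathcal P_0\times U\to M$ is definable.

Apply the descending chain condition to the kernels of the evaluations.
We obtain $t_1,\dots,t_n\in A$ such that any member of $\mathcal P_0$ which
vanishes at all the points $1\cdot t_i$ vanishes on $1\cdot A$. Let $h,h'\in A$
be independent generic elements. Then $Q=P_h^{-1}P_{h'}$ lies in
$\mathcal P_0$. It vanishes at each $1\cdot t_i$, since $t_ih$ and $t_ih'$ are
generic. As $h^{-1}h'$ is generic too,
\[1=Q(1\cdot h^{-1})=P(1)^{-1}P(1\cdot h^{-1}h')=g^{-1}.\qedhere\]
\end{proof}

In characteristic $p$, we count points over finite fields instead.
The following estimate is of the kind developed for bad fields in
\cite{Wa03,HW08}, and we prove it by their method.

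\begin{lemma}\label{count}
Let $K_1,\dots,K_b$ be infinite definable fields of characteristic $p$. Let
$T\le K_1^\times\times\dots\times K_b^\times$ be a connected definable
subgroup, and let $H<T$ be a proper definable subgroup. Then there is a
$\delta>0$ such that
$$\bigl[\,T[q-1]:H[q-1]\,\bigr]\ge q^\delta$$
for infinitely many powers $q$ of $p$.
\end{lemma}

The proof rests on a theorem of Wagner.

\begin{fact}[{\cite{Wa01}}]\label{wagner}
A field of finite Morley rank, possibly with additional structure, eliminates
imaginaries. The model-theoretic algebraic closure of any subset is an
elementary substructure.
\end{fact}

\begin{proof}[Proof of Lemma \ref{count}]
Replacing $H$ by $H^\circ$ changes the index by a bounded factor, so we assume
that $H$ is connected. Connected definable subgroups of $T$ are divisible.
Thus the index equals $|(T/H)[q-1]|$.

We first reduce to one field. Let
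$T_j=(T\cap(K_1^\times\times\dots\times K_j^\times))^\circ$, and take $j$
minimal with $T_j\not\le H$. Let $\pi$ be the projection to $K_j^\times$.
Its kernel on $T_j$ is a finite extension of $T_{j-1}\le H$. So
$$X=\pi(T_j)/\pi(T_j\cap H)$$
is a quotient of the infinite divisible group $T_jH/H$ by a finite subgroup.
Such a quotient preserves the size of the $n$-torsion for every $n$.
It therefore suffices to bound $|X[q-1]|$ from below.

Let $K$ be the field $K_j$, equipped only with predicates for $\pi(T_j)$ and
$\pi(T_j\cap H)$. This reduct has finite Morley rank. The Frobenius map is an
automorphism of it, since an injective definable endomorphism of a group of
finite Morley rank is surjective. So $\mathrm{acl}(\emptyset)=\overline\F_p$.

By Fact \ref{wagner}, there is a definable map $X\to K$ with infinite image.
Let $Z$ be an infinite additively indecomposable subset of the image, and let
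$z\in Z$. By Zilber's theorem, $K$ is a finite sum of sets $a(Z-z)$ with
$a\in K$. So there is a definable surjection $\theta:X^l\to K$ for some $l$.
As $\overline\F_p$ is an elementary substructure, we may take $\theta$ to be
defined over a finite field $\F_{q_0}$.

By Fact \ref{wagner} again, each fiber $\theta^{-1}(a)$ contains a point
algebraic over $a$. Compactness yields an integer $\mu$ and an
$\F_{q_0}$-definable family of nonempty sets $C_a\subseteq\theta^{-1}(a)$,
each of size at most $\mu$. Let $q$ be a power of $q_0$, and let $a\in\F_q$.
The automorphism $x\mapsto x^q$ permutes $C_a$. So, with $Q=q^{\mu!}$, the map
$x\mapsto x^Q$ fixes $C_a$ pointwise. Hence $\theta(X[Q-1]^l)$ contains
$\F_q$, and $|X[Q-1]|\ge Q^{1/(l\mu!)}$.
\end{proof}

We write $I(M)$ for the augmentation ideal of $k[M]$. The next fact follows
from the Jennings-Lazard formula
$M\cap(1+I(M)^e)=\prod_{ip^j\ge e}\gamma_i(M)^{p^j}$.

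\begin{fact}[{\cite{La54}}]\label{lazard}
If $M$ is a nilpotent $p$-group of bounded exponent, then
$M\cap(1+I(M)^e)=1$ for some $e$.
\end{fact}

\begin{lemma}\label{charp}
Proposition \ref{orbit} holds when $M$ is $p$-unipotent.
\end{lemma}

\begin{proof}
We may assume that the affine action of $A$ is faithful. Refine the lower
central series of $U$ to a series of connected definable subgroups whose
factors are $A$-minimal for the linear part. These factors are elementary
abelian. By Zilber's field theorem \cite[Theorem 9.1]{BN}, the factors with
nontrivial action are the additive groups of definable fields $K_1,\dots,K_b$
of characteristic $p$, on which $A$ acts by characters
$\chi_j:A\to K_j^\times$.

The common kernel $A_0$ of the $\chi_j$ centralizes every factor, so it is a
$p$-group of bounded exponent. As $A/A_0$ has no $p$-torsion, $A_0$ is the
$p$-primary part of the divisible group $A$. Hence $A_0=1$, and we may regard
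$A$ as a subgroup of $\prod_j K_j^\times$.

Suppose that $g\ne1$. Then $Y=\{t\in A : P(1\cdot t)\ne1\}$ is nonempty and
not generic. Among the nonempty sets of the form
$$Y_0=\{t\in A : th_1,\dots,th_l\in Y\},\qquad l\geq 1,$$
choose one of minimal rank and degree. After a translation, we may assume that
$1\in Y_0$. Let $H$ be the definable subgroup of those $h\in A$ for which
$Y_0h\cap Y_0$ has the same rank and degree as $Y_0$. By minimality,
$Y_0\subseteq H$. If $y\in Y_0$ and $h\in H$ are independent and of maximal
rank, then $yh\in Y_0$. So $\rk(H)\le\rk(Y_0)<\rk(A)$.

Take $e$ as in Fact \ref{lazard}. For each $i\le l$, choose a linear form
$\lambda_i$ on $k[M]$ which vanishes at $1$ and on $I(M)^e$, but not at
$P(1\cdot h_i)$. Define $f:U\to k$ by
$$f(u)=\prod_{i\le l}\lambda_i\bigl(P(u\cdot h_i)\bigr).$$
Since $1\in Y_0\subseteq H$, we have
\begin{equation}\label{delta}
f(1)\ne0,\qquad f(1\cdot t)=0\quad\text{for } t\in A\setminus H .
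\end{equation}

Extend all maps on $U$ linearly to $k[U]=k[M]^{\otimes r}$. The ideal $I(U)^e$
is the sum of the spaces $I(M)^{e_1}\otimes\dots\otimes I(M)^{e_r}$ with
$\sum e_i=e$, so $P$ maps it into $I(M)^e$. Affine maps preserve the powers of
$I(U)$. So each factor of $f$ vanishes on $I(U)^e$. By the Leibniz rule, $f$
vanishes on $I(U)^{le}$, and so does every translate $u\mapsto f(u\cdot s)$.

Now let $q=p^n$ and $S=A[q-1]$. As $S\le(\F_q^\times)^b$, it has generators
$s_1,\dots,s_b$. Let $U_q$ be the subgroup of $U$ generated by the elements
$(1\cdot s_j)^s$ with $s\in S$. This is a finite $p$-group, invariant under
the affine action of $S$ and under its linear part. Its Frattini quotient is a
$k[S]$-module with $b$ generators. This module is semisimple, since
$p\nmid|S|$, and each of its composition factors occurs in a factor of our
series for $U$. So $k[S]$ acts on it through its image in $k\times\F_q^b$
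under the augmentation and the $\chi_j$. It follows that $U_q$ is generated by
at most $b(1+bn)$ elements, and therefore
$$\dim_k k[U_q]/I(U_q)^{le}\le\bigl(1+b(1+bn)\bigr)^{le}.$$

Let $s$ and $s'$ run over a transversal for $S\cap H$ in $S$. By
\eqref{delta}, the function $u\mapsto f(u\cdot s^{-1})$ is nonzero at the
point $1\cdot s'\in U_q$ exactly when $s=s'$. These functions are thus
independent linear forms on $k[U_q]/I(U_q)^{le}$. So $[S:S\cap H]$ is bounded
by a fixed polynomial in $n=\log_pq$, contrary to Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
Write $M=D*B$ as in Fact \ref{nesin}, and let $\tilde M=D\times B$ and
$\tilde U=\tilde M^r$. The linear part of the action preserves $D^r$ and
$B^r$, so it lifts to $\tilde U$. The elements $s\,(1\cdot s)$ form a copy of
$A$ in $A\ltimes U$. Let $\tilde A$ be the connected component of its preimage
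in $A\ltimes\tilde U$. This is a connected finite cover of $A$, so it is
abelian and divisible. It acts affinely on $\tilde U$, lifting the given
action.

Lift $g$ to $\tilde g\in\tilde M$, and so lift $P$ to $\tilde P$. For generic
$t\in\tilde A$, the element $\tilde P(1\cdot t)$ lies in the finite kernel of
$\tilde M\to M$. By connectedness it does not depend on $t$. After changing
the lift $\tilde g$, we may assume that it is $1$. Now apply
Lemmas \ref{charzero} and \ref{charp} to $D$ and to the primary components of
$B$. We find that $\tilde g=1$.
\end{proof}

\begin{corollary}\label{tori}
Let $N$ be a connected definable normal nilpotent subgroup of $G$. Then any
divisible abelian definable subgroup $A$ with $[A,G]\le N$ is admissible.
\end{corollary}

\begin{proof}
Suppose that the word \eqref{normalform} vanishes generically on $A$, and let
$\eps=\sum\eps_i$. Then $t^\eps g\in N$ for generic $t\in A$. So
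$t^\eps\in N$ for all $t\in A$, and $g\in N$. If $\eps\ne0$, then $A\le N$ and
Corollary \ref{fitting} applies.

Suppose that $\eps=0$. Set $n_0=0$ and $n_i=n_{i-1}-\eps_i$, so that $n_m=0$.
We have
$$[t^{n_{i-1}},g_i]\,[t^{n_i},g_i]^{-1}
   =t^{-n_{i-1}}(t^{g_i})^{\eps_i}\,t^{n_i}.$$
The product of these expressions over $i$ telescopes to $w(t)g^{-1}$.
For $h\in G$ and $n\in\mathbb Z$, the element $[t^n,h]$ equals $1\cdot t$ for
the affine action of $A$ on $N$ given by $u\cdot s=s^{-n}u\,(s^h)^n$.
The product of the $2m$ actions involved is an affine action on $N^{2m}$ for
which $w(t)=P(1\cdot t)$, with $P$ as in Proposition \ref{orbit}. So $g=1$.
\end{proof}

\section{Root subgroups}\label{sec:root}

Assume now that $G/\sigma(G)$ is a direct product of simple algebraic groups
over algebraically closed fields. Let $R=\sigma(G)^\circ$, and let $N$ be the
connected component of the Fitting subgroup of $R$. We need the following
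structural results.

\begin{fact}\label{structure}
In the category of groups of finite Morley rank, the following hold.
\begin{enumerate}
\item {\rm\cite[Theorem 9.21]{BN}} The quotient of a connected solvable group
by the connected component of its Fitting subgroup is divisible and abelian.
\item {\rm\cite[Theorem 9.5]{BN}} If a connected group $H$ acts faithfully on
an $H$-minimal abelian group, then every infinite definable normal abelian
subgroup of $H$ is central.
\item {\rm\cite{AC99}} A perfect central extension of a simple algebraic group
over an algebraically closed field $K$ is a quotient of the corresponding
simply connected Chevalley group $\mathbf S(K)$ by a finite central subgroup.
\end{enumerate}
\end{fact}

We recall why $[G,R]\le N$. Refine the series formed by $R$ and the lower
central series of $R'$ to one with $G$-minimal factors. The group $R'$
centralizes each factor, and hence so does $[G,R]$, by the second part of
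Fact \ref{structure}. So the connected normal subgroup $[G,R]$ of $R$ is
nilpotent.

Thus $R/N$ is central in $G/N$, while the finite group $\sigma(G)/R$ is
central in $G/R$. By the three subgroups lemma, $G/N$ is a central product of
$R/N$ and finitely many definable quasisimple groups.

Let $S$ be one of the latter, with its covering map $\pi:\mathbf S(K)\to S$.
Fix a Borel subgroup $\mathbf B$ of $\mathbf S$ with unipotent radical
$\mathbf U$, a maximal torus of $\mathbf B$, and root elements $x_\alpha(z)$.
The group $\pi(\mathbf B(K))$ is a maximal solvable subgroup of $S$, so it is
definable. It has no proper subgroup of finite index, so its preimage $\hat B$
in $G$ is connected and solvable. The preimage of $\pi(\mathbf U(K))$ is
$\hat U=\hat B'N$, which is definable and nilpotent.

Fix a positive root $\alpha$, and let $X\le\hat U$ be the preimage of
$\pi(x_\alpha(K))$. This root group is the centralizer of a subtorus in
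$\pi(\mathbf U(K))$, and the maximal torus is transitive on its nontrivial
elements. So $X$ is definable and connected.

\begin{proposition}\label{roots}
The group $X$ is admissible.
\end{proposition}

Conjugates of $X$ need not generate a nilpotent group, so Fact \ref{leibman}
does not apply directly. We get around this with Soul\'e's presentation of
$\mathbf S(K[z])$. For a set $J$ of simple roots, let $\mathbf U_J$ and
$\mathbf L_J$ be the unipotent radical and the Levi factor of the
corresponding standard parabolic subgroup.

\begin{fact}[{\cite{So79}; see also \cite{Ma09}}]\label{soule}
The group $\mathbf S(K[z])$ is the sum of its subgroups
$\Gamma_J=\mathbf U_J(K[z])\rtimes\mathbf L_J(K)$, amalgamated along their
intersections.
\end{fact}

\begin{proof}[Proof of Proposition \ref{roots}]
Suppose that the word \eqref{normalform} vanishes generically on $X$. Let
$\mathbf x:F\to X$ be a generic homomorphism. Define the homomorphism
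$\xi:F\to K^+$ by $\mathbf x(\gamma)N=\pi(x_\alpha(\xi(\gamma)))$.

We work in the group of all maps $F\to G$, identifying $G$ with the constant
maps. Let $\mathcal P$ and $\mathcal Q$ be the groups of polynomial maps into
$N$ and $\hat U$, respectively. The normalizer $\mathcal N$ of $\mathcal P$
contains both $\mathcal Q$ and $G$. By a {\em lift} of $W\in\mathbf S(K[z])$
we mean a map $uh$, with $u\in\mathcal Q$ and $h\in G$, which reduces modulo
$N$ to $\gamma\mapsto\pi(W(\xi(\gamma)))$.

Lifts are unique modulo $\mathcal P$. Indeed, if $uh$ and $u'h'$ agree modulo
$N$, then $hh'^{-1}\in\hat U$. So $uh(u'h')^{-1}$ belongs to $\mathcal Q$ and
takes its values in $N$.

We next lift $x_\beta(az^e)$, where $\beta$ is a positive root, $a\in K$, and
$e\ge0$. Let $\nu_i(\gamma)$ be the exponent sum of $y_i$ in $\gamma$. Then
$$x_\beta\bigl(a\,\xi(\gamma)^e\bigr)=\prod_{i_1,\dots,i_e}
 x_\beta\bigl(a\,\xi(y_{i_1})\cdots\xi(y_{i_e})\bigr)
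 ^{\nu_{i_1}(\gamma)\cdots\nu_{i_e}(\gamma)} .$$
Replace each root element on the right by a representative in $\hat U$ of its
image under $\pi$, and fix an order for the factors. Each factor has degree at
most $e$. Only finitely many are nontrivial on any finitely generated subgroup
of $F$. So the product lies in $\mathcal Q$, by the uniform bound in
Fact \ref{leibman}.

The group $\mathbf U_J(K[z])$ is generated by such root elements. So every
element of $\Gamma_J$ has a lift $uh$ in which $u$ takes values in the
preimage of $\pi(\mathbf U_J(K))$, and $h$ lies in the preimage of
$\pi(\mathbf L_J(K))$. The maps of this form constitute a group, since the
second preimage normalizes the first. By uniqueness, lifting defines
homomorphisms $\Gamma_J\to\mathcal N/\mathcal P$ which agree on intersections.
By Fact \ref{soule}, they extend to a homomorphism
$$\psi:\mathbf S(K[z])\to\mathcal N/\mathcal P .$$

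Write $g_i=c_is_i$, where $c_iN$ centralizes $S$ and $s_iN=\pi(\tau_i)$ with
$\tau_i\in\mathbf S(K)$. The homomorphism $\mathbf x^{c_i}$ is a lift of
$x_\alpha(z)$, and the constant $s_i$ is a lift of $\tau_i$. So
$(w\circ\mathbf x)g^{-1}$ represents $\psi(W)$, where
$$W(z)=\prod_{i\le m}\bigl(x_\alpha(z)^{\tau_i}\bigr)^{\eps_i}.$$
By hypothesis, $\pi(W(a))=g^{-1}N$ for infinitely many $a\in K$. As $\pi$ has
finite kernel, $W$ takes some value infinitely often, and is therefore
constant. So $W=W(0)=1$ and $g\in N$. Hence $w\circ\mathbf x\in\mathcal P$,
and $w(1)=1$ by Lemma \ref{cube}.
\end{proof}

\begin{theorem}\label{finiterank}
Let $G$ be a connected group of finite Morley rank such that $G/\sigma(G)$ is
a direct product, possibly empty, of simple algebraic groups over
algebraically closed fields. Then every equation over $G$ which holds
generically holds identically.
\end{theorem}

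\begin{proof}
The hypotheses pass to ultrapowers, so we may assume that $G$ is sufficiently
saturated. We keep the notation above.

The group $N$ is admissible by Corollary \ref{fitting}. For $x\in R$, the
abelian group $d(x)^\circ$ is divisible \cite[Ex.~10 p.~93]{BN}, so it is
admissible by Corollary \ref{tori}. Together with $N$, these groups generate a
definable subgroup $R_1$ such that $R/R_1$ is torsion. This quotient has
bounded exponent by saturation, and is divisible by Fact \ref{structure}.
So $R_1=R$.

Each quasisimple factor of $G/N$ is generated by the conjugates of a root
group. By Proposition \ref{roots}, $G$ is therefore generated by admissible
subgroups, and Lemma \ref{generation} applies.
\end{proof}

The hypothesis on $G/\sigma(G)$ holds whenever all infinite simple definable
sections of $G$ are algebraic \cite[Chapter II]{ABC}. This gives the
following.

\begin{corollary}
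If the Cherlin-Zilber conjecture is true, then every equation which holds
generically in a connected group of finite Morley rank holds identically.
\end{corollary}

Two cases of the problem are not decided here. One is that of groups of finite
Morley rank with a nonalgebraic simple section, should such groups exist.
The other is that of equations without coefficients, such as $x^n=1$, in
arbitrary stable groups, since the equation of Theorem \ref{counter} has four
coefficients.

\end{document}
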